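# Large Spin Operators and the Breakdown of Subregion Duality in AdS/CFT

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the AdS-Rindler reconstruction of tachyonic wave packets at finite $N$, in any dimension $d\ge2$, allowing every operator of the boundary subregion. We assume large $N$ counting and a single-trace Regge trajectory whose twist grows slowly with spin, as expected in $\mathcal N=4$ super Yang-Mills at any fixed 't Hooft coupling. From these inputs we prove a sharp threshold at $|\lambda|-\omega=\frac2\pi\ln N$, where $\omega$ and $\lambda$ are the Rindler energy and momentum. Below it, an operator of unit norm on the subregion creates $N^\epsilon$ quanta with power-law accuracy. Above it, every such operator creates an asymptotically orthogonal state, and the complementary region detects the quanta with probability tending to one. Even for one quantum, the error is not suppressed by any power of $N$.

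## 1 Introduction and summary

A central problem in AdS/CFT is to identify the bulk operators that can be represented on a part $A$ of the boundary. Subregion duality and entanglement wedge reconstruction [1–3] assert that these include all low energy operators in the entanglement wedge of $A$. For a hemisphere in the vacuum this is the AdS-Rindler wedge, and at $N=\infty$ the representation is the HKLL formula [4].

Sugishita and Terashima [5] argued that the assertion fails at finite $N$ because of the tachyonic modes, $|\lambda|>\omega$. These travel from horizon to horizon and leave an exponentially small imprint on the boundary [6]. The same authors later found a $1/N$ discrepancy between the global and Rindler HKLL operators [7]. Terashima [8] showed that three-point functions of the Rindler operator grow like $N^{-1}e^{\pi(|\lambda|-\omega)/2}$, so that this operator breaks down at

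$$|\lambda|-\omega=\frac{2}{\pi}\ln N. \tag{1.1}$$

Doan and Do [9] showed that, for graviton probes in AdS$_3$, stress tensor dressings move this scale to $\frac4\pi\ln N$ and then to $\frac6\pi\ln N$. The bounds in [8, 9] concern explicit operators built order by order. They do not exclude a better operator, and the consequences of (1.1) for entanglement wedge reconstruction are left open in [10].

In this paper we show that no better operator exists in theories with a stringy large spin spectrum. We construct states of $N^\epsilon$ quanta, with $\epsilon$ arbitrarily small, which are created inside the AdS-Rindler wedge in the bulk theory. The best overlap with these states that a unit norm operator on $A$ can produce from the vacuum jumps from one to zero at (1.1). The failure is therefore of order one, and no dressing or recovery map can repair it. For a single quantum in $\mathcal N=4$ super Yang-Mills, the error above (1.1) is at least

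$$\exp\left[-f\,(\ln\ln N)^2-O(\ln\ln N)\right], \tag{1.2}$$

where $f$ is the cusp anomalous dimension.

The new ingredient is a lower bound, from one operator of spin $J\sim\ln N$, on the response of a detector in the complement $\bar A$. Stringy effects on horizon algebras have been studied at $N=\infty$ [11]. The effect found here requires finite $N$.

The theorems are proved from the assumptions listed in section 2.3. For interacting gauge theories these assumptions are standard expectations, which we do not prove. We set $\ell_{\rm AdS}=1$ and $L=\ln N$. The constants $C,c>0$ are independent of $N$, and $\doteq$ means equality up to a constant phase.

## 2 Review of AdS-Rindler

### 2.1 Coordinates

The CFT lives on $\mathbf R\times S^{d-1}$ and has vacuum $\Omega$. The domain of dependence $D(A)$ of the hemisphere $A$ is the boundary of the wedge

$$ds^2=-\xi^2dt_R^2+\frac{d\xi^2}{1+\xi^2}+(1+\xi^2)\,dH_{d-1}^2 .$$

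Null geodesics with $\lambda>\omega$ connect the two horizons and reach $\xi=(\lambda^2/\omega^2-1)^{-1/2}$ [5].

Let $O$ be a Hermitian scalar primary of dimension $\Delta=2h>0$. We smear it over $\mathbf R_\tau\times S^1_\theta$, where $S^1$ is a great circle through the center of $A$. This is allowed for $d>2$ because a Wightman field needs smearing only in time [12]. We use only the $SL(2)\times SL(2)$ subgroup that preserves this cylinder.

With $\tilde u=\tau-\theta$, $\tilde v=\tau+\theta$ and $K(y)=2i\sin\frac{y-i0}{2}$, the two-point function is $K(\tilde u_{12})^{-2h}K(\tilde v_{12})^{-2h}$. Put ${\rm gd}\,u=\arctan\sinh u$ and

$$O_{jl}[g]=\int du\,dv\;g(u,v)\,(\cosh u\cosh v)^{-h}\,O({\rm gd}\,u+j\pi,\ {\rm gd}\,v+l\pi).$$

The diamond $(j,l)=(0,0)$ lies in $D(A)$, with $u=t_R-\chi$ and $v=t_R+\chi$. The diamond $(-1,1)$ lies in $D(\bar A)$, and $(0,1)$ lies to the future of the entangling surface. We will use

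$$\begin{aligned}\sqrt{\cosh u_1\cosh u_2}\;K({\rm gd}\,u_1-{\rm gd}\,u_2)&=2i\sinh\tfrac{u_1-u_2-i0}{2},\\ \sqrt{\cosh u_1\cosh u_2}\;K({\rm gd}\,u_1-{\rm gd}\,u_2\pm\pi)&=\pm2i\cosh\tfrac{u_1+u_2}{2}.\end{aligned}\tag{2.1}$$

The state created at a point factorizes as $|u\rangle_j\otimes|v\rangle_l$. Here $|u\rangle_j$ is $(\zeta/\cosh u)^h$ times a power series in $\zeta=(-1)^j(1+ie^u)/(i+e^u)$. It is analytic for $0<{\rm Im}\,u<\pi$ and has norm $(2\sin{\rm Im}\,u)^{-h}$.

Since $\zeta(u+i\pi)=-\zeta(-u)$, we have $|u+i\pi\rangle_j\doteq|{-u}\rangle_{j+1}$. Also $|u\rangle_{j+2}\doteq|u\rangle_j$. For $g$ analytic and rapidly decaying in the strip, a contour shift gives

$$\int du\,g(u)e^{iku}|u\rangle_j\doteq e^{-\pi k}\int du\,g(i\pi-u)e^{-iku}|u\rangle_{j+1}. \tag{2.2}$$

The chiral spectral function is

$$\rho_h(k)=\int du\,\frac{e^{iku}}{\left(2i\sinh\frac{u-i0}2\right)^{2h}}=\frac{e^{\pi k}|\Gamma(h+ik)|^2}{\Gamma(2h)}\simeq\frac{2\pi k^{2h-1}}{\Gamma(2h)}\quad(k\to+\infty). \tag{2.3}$$

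The weight $\rho_h(\frac{\omega+\lambda}2)\rho_h(\frac{\omega-\lambda}2)$ is positive for tachyonic modes at every $N$, as is also used in [8, 9]. The spectrum condition invoked in [5] applies to the ground state of the Rindler Hamiltonian, whereas $\Omega$ is thermal on $D(A)$. We do not use that argument.

### 2.2 Wave packets in the AdS-Rindler patch

Take $0<\omega<\lambda$, with $\omega/L$ and $\lambda/L$ fixed as $N\to\infty$. Define

$$k_\pm=\frac{\lambda\pm\omega}2,\qquad x=\frac{e^{\pi k_-}}{N}=N^\delta,\qquad \eta=e^{-\pi\omega}.$$

The threshold (1.1) is $\delta=0$, and $\eta$ is a negative power of $N$. With $G(u)=e^{-\cosh(u/4)}$, let

$$\begin{aligned}Q&=\mathcal N\,O_{01}\!\left[G(u)G(v)\,e^{-ik_+u-ik_-v}\right],\\ W&\doteq\mathcal N e^{\pi k_-}\,O_{00}\!\left[G(u)G(i\pi-v)\,e^{-ik_+u+ik_-v}\right],\\ Y_+&=e^{\pi k_-}\,O_{-1,1}\!\left[G(u-u_*)G(v)\,e^{-ik_-u+ik_-v}\right].\end{aligned}\tag{2.4}$$

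We normalize $\|Q\Omega\|=1$, so that $\mathcal N\asymp L^{1-2h}$ by (2.3). By (2.2), the phase of $W$ can be chosen so that $W\Omega=Q\Omega$.

The operator $W$ is the Rindler HKLL creation operator for a tachyonic packet with phase $e^{-i\omega t_R+i\lambda\chi}$. The operator $Q$ is a global creation operator for the same packet, a version of the cone representative of [9]. The states with $n$ quanta are

$$\psi_n=Q^n\Omega/\sqrt{n!}\,.$$

Our detector $Y$ in $D(\bar A)$ is one of the Hermitian operators ${\rm Re}\,Y_+$ and ${\rm Im}\,Y_+$. This choice and the bounded real shift $u_*$ are fixed in section 4.

### 2.3 Large $N$ assumptions

**(A0) Locality.** The Wightman axioms hold. The regions $D(A)$ and $D(\bar A)$ carry commuting von Neumann algebras $\mathcal M(A)$ and $\mathcal M(\bar A)$, and the closures of fields smeared in each region are affiliated with its algebra.

**(A1) Large $N$ counting.** There are constants $p,\epsilon_0>0$ such that, for $2\le m\le N^{\epsilon_0}$ and test functions on the cylinder supported in $|\tau|\le2\pi$,

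$$|\langle O(g_1)\cdots O(g_m)\rangle_c|\le N^{2-m}\,m^{pm}\,\|g_1\otimes\cdots\otimes g_m\|_{C^{pm}} .$$

This is 't Hooft counting with the usual factorial growth condition on correlators [13].

For the last assumption, consider a primary of spin $J$ and twist $2\bar H$. Its component $X$ along $\partial_{\tilde u}$ has weights $(H,\bar H)$, with $H=J+\bar H$. With unit normalized two-point functions,

$$\langle X(0)O(1)O(2)\rangle\doteq C_X\,\frac{K(\tilde u_{12})^{H-2h}}{K(\tilde u_{01})^HK(\tilde u_{02})^H}\;\frac{K(\tilde v_{12})^{\bar H-2h}}{K(\tilde v_{01})^{\bar H}K(\tilde v_{02})^{\bar H}} . \tag{2.5}$$

**(A2) Regge trajectory.** For every constant $c_0>0$ and all large $N$, there is such a primary with $c_0L\le J\le2c_0L$ and

$$2\bar H\le\sqrt J,\qquad {\rm dist}(\bar H-\Delta,\mathbf Z_{\ge0})\ge\frac1J,\qquad w_X:=\frac{N^2\,4^H\,|C_X|^2}{\Gamma(\Delta-\bar H)^2}\ge e^{-o(J)} .$$

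The second condition excludes the double-trace operators $[OO]$.

The assumptions are consistent. For the singlet bilinear of $N^2$ free scalars in $d>2$, a connected correlator is $N^{2-m}$ times a sum of at most $(m-1)!$ rings of propagators. Each ring is the boundary value of an analytic function with growth of order $O(m)$, which gives (A1). The conserved currents have $\bar H=\Delta/2$ and $w_X$ of power-law size in $J$, which gives (A2).

Our main interest is $\mathcal N=4$ super Yang-Mills at fixed 't Hooft coupling, with $O$ in the $\mathbf{20'}$. Here $\Delta=2$, and the twist-two operators have $2\bar H=2+\gamma$. Alday and Bissi [14] (see also [15, 16]) give the planar data

$$\gamma=f(\ln J+\gamma_E)+g+O(1/J),\qquad N^2|C_X|^2\propto\frac{(J!)^2}{(2J)!}\,2^{-\gamma}e^{-\gamma_E\gamma}J^{-g}\,\Gamma\!\left(1-\tfrac\gamma2\right)^2, \tag{2.6}$$

where $f$, $g$ and the prefactor depend only on the coupling. The Gamma functions cancel in $w_X$, which is again a power of $J$. Over the window in (A2), $\gamma$ varies by $f\ln2$, so we can choose $J$ with $\gamma/2$ away from the integers. Thus (A2) holds provided the planar data (2.6) remain valid at spin of order $\ln N$.

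## 3 Incompleteness of reconstruction by arbitrary operators

**Theorem 1.** *Assume (A0) and (A1). For every sufficiently small fixed $\epsilon>0$, put $n=\lfloor N^\epsilon\rfloor$. Then $\|\psi_n\|=1+O(N^{-c})$, and the following hold.*

*(a) If $\delta<0$, there is $S\in\mathcal M(A)$ with $\|S\|\le1$ such that $\|S\psi_j-\psi_{j+1}\|=O(N^{-c})$ for all $j<n$, and $\|S^n\Omega-\psi_n\|=O(N^{-c})$.*

*(b) If $\delta>0$ and (A2) holds, there is a projection $\Pi\in\mathcal M(\bar A)$ with*

$$\langle\psi_n|\Pi|\psi_n\rangle\to1,\qquad\langle\Omega|\Pi|\Omega\rangle=o(N^{-2\delta}).$$

*Consequently $\langle\psi_n|B\Omega\rangle\to0$ for every sequence $B\in\mathcal M(A)$ with $\|B\Omega\|\le1$ and $\|B\|\le N^\delta$.*

*(c) In the free bulk theory, the conclusion of (a) holds for every $\delta$.*

For a single quantum, define the optimal error

$$E(\Lambda)=\inf\{\|B\Omega-\psi_1\|:\ B\in\mathcal M(A),\ \|B\|\le\Lambda\}.$$

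**Theorem 2.** *Let $\delta>0$. Assume (A0), (A2), and (A1) for $m\le6$ only. For every fixed $\delta'<\delta$, and every $\Lambda>0$,*

$$E(N^{\delta'})\ge L^{-C}(CL)^{-2\bar H}w_X=N^{-o(1)},\qquad E(\Lambda)\le L^CN^\delta/\Lambda .$$

Thus $N^\delta$ is the sharp operator norm needed for power-law accuracy. Inserting (2.6) in the lower bound gives (1.2).

Both theorems rest on two estimates, proved in section 4:

$$s:=\frac{\|Y\psi_1\|^2}{x^2}\ge L^{-C}(CL)^{-2\bar H}w_X=N^{-o(1)}, \tag{3.1}$$

$$|\langle\psi_1|Y|\psi_1\rangle|\le L^C\,x\,e^{-\pi k_-/2}. \tag{3.2}$$

**Connected correlators of packets.** A *standard packet* is a product of two functions of the form $G(u-u_0)e^{iku}$, placed in a diamond with $|j|,|l|\le1$. We require $|{\rm Im}\,u_0|\le\pi$, $|{\rm Re}\,u_0|\le C$ and $|k|\le CL$.

As a test function of $\tilde u$, each factor is multiplied by $(\cosh u)^{1-h}$. On a complex disc of radius $c/(L\cosh u)$ in $\tilde u$, the variable $u$ moves by $O(1/L)$. Cauchy's estimate therefore bounds the $r$-th derivative by

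$$C\,r!\,(CL)^r(\cosh u)^{r+C}e^{-c\cosh(u/4)}\le\big(CL(r+1)\big)^{5r+C}.$$

The packet extends smoothly by zero. By (A1), the connected correlator of $m$ standard packets is at most $N^{2-m}(mL)^{qm}$ for some constant $q$.

We call $W,W^\dagger,Y$ *amplified*, since they carry the factor $e^{\pi k_-}$. This factor disappears on the vacuum. By (2.2), each operator in (2.4), and each adjoint, creates from $\Omega$ the state of a standard packet with a coefficient at most $L^C$. For $Q^\dagger$ and $W^\dagger$ the coefficient is at most $L^C\eta$.

A connected correlator $\langle Z_1\cdots Z_m\rangle_c$ depends on its end operators only through $Z_1^\dagger\Omega$ and $Z_m\Omega$. We may therefore replace both by standard packets. Let the $Z_i$ be taken from $Q,Q^\dagger,W,W^\dagger,Y$, and suppose that $r$ of $Z_2,\dots,Z_{m-1}$ are amplified. After increasing $q$,

$$|\langle Z_1\cdots Z_m\rangle_c|\le(mL)^{qm}\,x^r\,N^{-(m-2-r)}. \tag{3.3}$$

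Among the two-point functions of $Q$, $W$ and their adjoints, $\langle Z_1^\dagger Z_2\rangle=1$ for $Z_1,Z_2\in\{Q,W\}$. We call these pairs *ordered*. All other pairs are $O(L^C\eta)$.

**Many quanta.** Let $P$ be a product of a fixed number $\ell$ of these operators. Expand

$$\langle\psi_n|P|\psi_n\rangle=\langle Q^{\dagger n}PQ^n\rangle/n!$$

as a sum over partitions into connected blocks. Call the $2n$ outer operators *spectators*. A block consisting of one left and one right spectator equals $1$.

Let the remaining blocks contain $\alpha_i$ left and $\beta_i$ right spectators. Then $\sum\alpha_i=\sum\beta_i=:\alpha$. The number of ways to distribute the spectators, divided by $n!$, is

$$\frac{n!}{(n-\alpha)!}\prod_i\frac1{\alpha_i!\,\beta_i!}\le\prod_i n^{(\alpha_i+\beta_i)/2}. \tag{3.4}$$

We thus assign to a block with $\nu$ spectators the *weight* $n^{\nu/2}$ times the modulus of its connected correlator. There are at most $2^\nu$ ways to split $\nu$ into left and right, and $m^{q\ell}\le C_\ell2^\nu$. By (3.3), the blocks with a given part of $P$ and given $\nu,r$ have total weight at most

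$$L^{C_\ell}\,T^\nu x^rN^{-(m-2-r)},\qquad T=4\sqrt n\,(3nL)^q=N^{O(\epsilon)}. \tag{3.5}$$

Note that $T$ does not depend on $\ell$.

The remaining blocks that contain only spectators have total weight $\vartheta\le L^C(T^2\eta+T^3/N)$. This is $O(N^{-c})$ for small $\epsilon$. These blocks are unlabelled, so including one or more of them multiplies a bound by at most $e^\vartheta-1$. Taking $P=1$ gives $\|\psi_n\|=1+O(N^{-c})$.

**Below the threshold.** Let $\delta<0$, so that $1/N\le x\ll1$. Let $P$ contain at most four of $Q,W,Q^\dagger,W^\dagger$.

By (3.5), blocks with $m\ge3$ have total weight $N^{O(\epsilon)}x$. Ordered pairs have weight $N^{O(\epsilon)}$, and other pairs have weight $N^{O(\epsilon)}\eta$. Up to an error $N^{O(\epsilon)}(x+\eta)$, only partitions into ordered pairs survive. By Wick's theorem their sum is the expectation value for a harmonic oscillator, with both $Q$ and $W$ replaced by $a^\dagger$. The same holds for $\psi_j$ with $j<n$. Therefore

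$$\|(W-Q)\psi_j\|^2+\|(W^\dagger W-j-1)\psi_j\|^2\le N^{O(\epsilon)}(x+\eta), \tag{3.6}$$

because both terms vanish for the oscillator.

Write the polar decomposition of the closure of $W$ as $S|W|$. By (A0), $S\in\mathcal M(A)$. Using $|1-\sqrt y|\le|1-y|$ for $y\ge0$, we find

$$\|S\psi_j-\psi_{j+1}\|\le\Big\|\Big(1-\frac{W^\dagger W}{j+1}\Big)\psi_j\Big\|+\frac{\|(W-Q)\psi_j\|}{\sqrt{j+1}} .$$

Summing over $j<n$ bounds $\|S^n\Omega-\psi_n\|$ by $N^{O(\epsilon)}(x+\eta)^{1/2}$. This proves (a).

In the free bulk theory, all blocks with $m\ge3$ vanish. Then (3.6) holds without $x$, for any $\delta$, which proves (c).

**Above the threshold.** Let $\delta>0$ and put $\sigma^2=n\langle Q^\dagger YYQ\rangle_c$. The disconnected terms of $\|Y\psi_1\|^2$ are $O(L^C)$. Hence (3.1) and (3.3) give

$$\sigma^2=n\,s\,x^2(1+o(1))=n\,x^2N^{o(1)}.$$

Take $P=Y^\ell$, and divide the weight of a block containing $j\ge1$ copies of $Y$ by $\sigma^j$. There are three cases.

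1. *There is no spectator on at least one side.* Some $Y$ is then at an end, so $r\le j-1$, and at least $\nu-1$ spectators are interior. The sum over such blocks is at most $N^{o(1)}T/x$.
2. *There are spectators on both sides and $\nu\ge3$.* Then $\nu-2$ spectators are interior. The sum is at most $N^{o(1)}T^3/N$.
3. *There is exactly one spectator on each side.* For $j\ge3$ the ratio is at most $n^{1-j/2}N^{o(1)}$. For $j=1$ it is at most $N^{o(1)}\sqrt n\,e^{-\pi k_-/2}$, by (3.2). For $j=2$ it equals $1$.

Choose $\epsilon$ small, independently of $\ell$. Then every ratio tends to zero, except that of the block $Q^\dagger YYQ$. Only the pairings of the $Y$'s survive, and (3.4) gives

$$\langle\psi_n|(Y/\sigma)^\ell|\psi_n\rangle\to(\ell-1)!!\qquad(\ell\text{ even}). \tag{3.7}$$

Let $|Y|$ be the modulus of the closure of $Y$. It is self-adjoint and affiliated with $\mathcal M(\bar A)$, and its even powers agree with those of $Y$ on the Wightman domain. By (3.7), the symmetrized distribution of $|Y|/\sigma$ in $\psi_n$ has Gaussian limiting moments. The Gaussian is determined by its moments, so the distribution converges to it weakly.

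Let $\Pi$ project onto $|Y|>\sigma/L$. The Gaussian has no atom at zero, so $\|(1-\Pi)\psi_n\|\to0$. In the vacuum, Chebyshev's inequality gives

$$\|\Pi\Omega\|\le L\|Y\Omega\|/\sigma\le N^{-\delta-\epsilon/2+o(1)} .$$

Every $B\in\mathcal M(A)$ commutes with $\Pi$, so

$$|\langle\psi_n|B\Omega\rangle|\le\|(1-\Pi)\psi_n\|\,\|B\Omega\|+\|\psi_n\|\,\|B\|\,\|\Pi\Omega\| .$$

This proves (b). ∎

**A single quantum.** For $B\in\mathcal M(A)$, locality gives $\langle Y^2\psi_1|B\Omega\rangle=\langle Y\psi_1|BY\Omega\rangle$. Hence

$$\|Y\psi_1\|^2\le\|Y^2\psi_1\|\,\|\psi_1-B\Omega\|+\|Y\psi_1\|\,\|B\|\,\|Y\Omega\| .$$

By (3.3), $\|Y^2\psi_1\|\le L^Cx^2$ and $\|Y\Omega\|\le L^C$. If $\|B\|\le N^{\delta'}$, then (3.1) shows that the last term is at most half of the left side for large $N$. Thus $\|\psi_1-B\Omega\|\ge s/L^C$.

For the upper bound, take $B=S\min(|W|,\Lambda)$. Since $(y-\Lambda)_+\le y^2/\Lambda$, the error is at most $\|W^\dagger W\Omega\|/\Lambda\le L^Cx/\Lambda$. This proves Theorem 2. ∎

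## 4 Large spin operators in the AdS-Rindler patch

It remains to prove (3.1) and (3.2). Choose $X$ from (A2) with $c_0L=3\sqrt{k_+k_-}$, and put $\kappa_\pm=k_\pm/H$. For large $N$,

$$\tfrac1{49}\le\kappa_+\kappa_-\le\tfrac19,$$

and $\kappa_+/\kappa_-$ is fixed. So $(\kappa_+,\kappa_-)$ stays in a compact set.

We test $Y_+\psi_1$ against the following vector in the conformal family of $X$:

$$\Theta=\frac{|u_0\rangle_0}{\||u_0\rangle_0\|}\otimes\int dv\,G(v)|v\rangle_0,\qquad0<{\rm Im}\,u_0<\pi .$$

Shifting the $v$ contour to ${\rm Im}\,v=\pi/2$ gives $\|\Theta\|\le C2^{-\bar H}\le C$. By (2.5), the overlap factorizes:

$$|\langle\Theta|Y_+\psi_1\rangle|=\mathcal Ne^{\pi k_-}|C_X|\,|I_u|\,|I_v| . \tag{4.1}$$

Below, point 1 belongs to $Y_+$ and point 2 to $Q$.

**The $u$ integral.** Put $y_1=e^{-u_1}$, $y_2=e^{u_2}$ and $z=e^{\bar u_0}$, so that ${\rm Im}\,z<0$. Using (2.1),

$$I_u\doteq2^H\int du_1du_2\,G(u_1-u_*)G(u_2)\,\frac{(y_1y_2)^h}{(y_1+y_2)^{2h}}\,e^{H\Phi},$$

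$$\Phi=\ln\frac{|{\rm Im}\,z|\,(y_1+y_2)}{(y_2-z)(y_1+z)}-i\kappa_+\ln y_2+i\kappa_-\ln y_1 .$$

The quantity $e^{{\rm Re}\,\Phi}$ is the sine of the angle at $z$ in the triangle with vertices $-y_1,y_2,z$. Hence ${\rm Re}\,\Phi\le0$.

With $t=y_2/(y_1+y_2)$, the critical points obey

$$\frac{y_2}{y_2-z}=t-i\kappa_+,\qquad\frac{y_1}{y_1+z}=1-t+i\kappa_- .$$

Solving each equation for $z$ and comparing, we find the equivalent conditions

$$t(1-t)=\kappa_+\kappa_-,\qquad\frac z{y_2}=\frac{\kappa_+(\kappa_+-\kappa_--i)}{t^2+\kappa_+^2}. \tag{4.2}$$

The first has two roots $t_\pm=(1\pm\mu)/2$, where $\mu^2=1-4\kappa_+\kappa_-\ge5/9$. We choose

$$z=\frac{\kappa_+(\kappa_+-\kappa_--i)}{t_+^2+\kappa_+^2},\qquad u_*=\ln\frac{t_+}{t_-}.$$

There are then exactly two critical points. The first is $(u_1,u_2)=(u_*,0)$. The second has $y_2=(t_-^2+\kappa_+^2)/(t_+^2+\kappa_+^2)$, which is bounded away from $1$. Substituting (4.2) gives ${\rm Re}\,\Phi=0$ at both.

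In the variables $(\ln y_2,\ln y_1)$, the Hessian at $t_\pm$ is

$$\Phi''=-\begin{pmatrix}\kappa_+(\kappa_+\pm i\mu)&\kappa_+\kappa_-\\ \kappa_+\kappa_-&\kappa_-(\kappa_-\pm i\mu)\end{pmatrix},\qquad|\det\Phi''|=\kappa_+\kappa_-\,\mu\sqrt{\mu^2+(\kappa_++\kappa_-)^2}.$$

We now use stationary phase for a complex phase [17, Theorem 7.7.5]. It states that, when ${\rm Re}\,\Phi\le0$, a nondegenerate critical point with ${\rm Re}\,\Phi=0$ contributes $2\pi H^{-1}|\det\Phi''|^{-1/2}$ times the amplitude and a phase. The error is $O(H^{-2})$, uniformly in compact families.

Away from the two points, $|\nabla\Phi|\ge c$. This includes the region at infinity, because ${\rm Im}\,\partial\Phi/\partial u_i$ tends to $-\kappa_-$ or $-\kappa_+$ as $|u_i|\to\infty$. All derivatives of $\Phi$ are bounded and the amplitude is a Schwartz function. Integration by parts therefore bounds the rest of the integral by $O(H^{-2})$.

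The two critical points have the same $|\det\Phi''|$ and the same power factor $(\kappa_+\kappa_-)^h$. The factor $G(u_1-u_*)G(u_2)$ is maximal at the first point and smaller by a fixed fraction at the second. The two contributions cannot cancel, and

$$|I_u|\ge c\,2^H/H . \tag{4.3}$$

**The $v$ integral.** Put $a=\bar H-\Delta$, $v=v_1-v_2$ and $\bar v=(v_1+v_2)/2$. Using (2.1),

$$I_v\doteq\int dv\,e^{ik_-v}\left(2i\sinh\tfrac{v-i0}2\right)^aR(v),$$

$$R(v)=\int dv_0\,d\bar v\;\frac{G(v_0)\,e^{-2\cosh(\bar v/4)\cosh(v/8)}}{\left[2\cosh(v_0+\bar v)+2\cosh(v/2)\right]^{\bar H}} .$$

The function $R$ is analytic for $|{\rm Im}\,v|\le1$. For $v=iy$ with $0\le y\le1$ its integrand is positive. Restricting to $|v_0|,|\bar v|\le1$ gives $R(iy)\ge c^{1+\bar H}$.

*Case (i): $a>-1/2$.* Move the contour to ${\rm Im}\,v=1$, wrapping the cut along the imaginary axis. The horizontal part is at most $C^{1+\bar H}e^{-k_-}$, because $a\le\bar H$. The cut contributes

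$$-2\sin(\pi a)\int_0^1dy\,e^{-k_-y}\left(2\sin\tfrac y2\right)^aR(iy).$$

For large $N$ we have $k_-\ge2(a+1)$, and so

$$\int_0^1dy\,y^ae^{-k_-y}\ge\tfrac12\,\Gamma(a+1)\,k_-^{-a-1}.$$

By the reflection formula, the modulus of the cut contribution is at least $c^{1+\bar H}k_-^{-a-1}/|\Gamma(-a)|$. The first two conditions in (A2) make this at least $e^{-C\sqrt L\ln L}$. The horizontal part is therefore negligible.

*Case (ii): $-\Delta\le a\le-1/2$.* Here $\bar H$ is bounded. The integral $I_v$ is the convolution of $\rho_{-a/2}$ with the rapidly decaying Fourier transform of $R$. By (2.3),

$$|I_v|=\frac{2\pi R(0)\,k_-^{-a-1}}{\Gamma(-a)}\,(1+o(1)).$$

In both cases,

$$|I_v|\ge\frac{c^{1+\bar H}\,k_-^{\Delta-\bar H-1}}{|\Gamma(\Delta-\bar H)|}. \tag{4.4}$$

Combining (4.1), (4.3) and (4.4) with $\|\Theta\|\le C$, we obtain

$$\|Y_+\psi_1\|^2\ge L^{-C}(CL)^{-2\bar H}w_X\,x^2 .$$

One of ${\rm Re}\,Y_+$ and ${\rm Im}\,Y_+$ gives at least half the norm $\|Y_+\psi_1\|$, and we take it as $Y$. Since $\bar H=O(\sqrt L)$ and $w_X\ge e^{-o(L)}$, this proves (3.1).

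**The mean of the detector.** Apply (2.5) with $X=O$. Its coefficient is $O(1/N)$ by (A1). In $\langle Q^\dagger Y_+Q\rangle$, the kernel depends on the detector coordinate $u_1$ only through

$$\left[\cosh\tfrac{u_1+u_0}2\,\cosh\tfrac{u_1+u_2}2\right]^{-h},$$

where $u_0$ and $u_2$ are now the coordinates of $Q^\dagger$ and $Q$. This is analytic for $|{\rm Im}\,u_1|<\pi$. Shifting $u_1$ by $-i\pi/2$ produces a factor $e^{-\pi k_-/2}$. What remains is a distribution of finite order acting on standard packets, so it is $O(L^C)$. The term with $Y_+^\dagger$ is the complex conjugate. This proves (3.2). ∎

## 5 View from the bulk

Let $|0\rangle$ and $|n\rangle$ be the states of the free bulk theory corresponding to $\Omega$ and $\psi_n$. There $W$ belongs to the algebra of the AdS-Rindler wedge. Also $[W^\dagger,W]$ is a positive number, so $S$ is an isometry. The state $S^n|0\rangle$ therefore coincides exactly with the vacuum on the complementary bulk wedge. By Theorem 1(c), it is within $O(N^{-c})$ of $|n\rangle$.

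Let $V$ be any isometric encoding that agrees with the global dictionary at leading order, meaning that $V|0\rangle=\Omega$ and $\|V|n\rangle-\psi_n\|\to0$. For small $\epsilon$, this condition is unaffected by corrections of size $(nL)^C/N$, such as perturbative changes of gravitational dressing. For $\delta>0$, Theorem 1(b) has two consequences.

- **Entanglement wedge reconstruction fails.** Every $B\in\mathcal M(A)$ with $\|B\|\le N^\delta$ satisfies $\|BV|0\rangle-VS^n|0\rangle\|\ge1-o(1)$. No such operator does better than $B=0$.
- **Subregion duality fails.** The states $S^n|0\rangle$ and $|0\rangle$ agree on the bulk wedge of $\bar A$, but $\Pi$ distinguishes their images almost perfectly. By monotonicity, their relative entropy on $\bar A$ is at least $(2\delta-o(1))\ln N$, while the bulk relative entropy is zero.

The ratio $\lambda/\omega$ may be any fixed number greater than one. The corresponding geodesics can therefore reach arbitrarily deep into the wedge.

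The following picture is heuristic and is not used in the proofs. Operators of large spin describe long folded strings [18]. The estimate (3.1) suggests that a quantum of momentum $k$ is stretched into $\bar A$ with probability of order $e^{-f\ln^2k}$, which matches the Sudakov factor of the null square correlator [14, 19]. The vacuum supplies about $N^2e^{-2\pi k_-}$ excitations of comparable energy in $\bar A$. These hide the string until that number drops below one, which happens at (1.1). This resembles string spreading near horizons [20].

Finally, the order of limits matters. Our states have energies far below the Planck scale, but at fixed 't Hooft coupling the momentum $\ln N$ eventually exceeds the string scale. If the string scale grows as a power of $N$, for example at fixed string coupling, (A2) is not expected to hold. Theorem 1(a) still applies in that case, but we make no claim above the threshold.
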